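\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ta}{\tau_{\mathrm{adap}}}

\title{Linear Functional Testing in Sparse Regression:\\ A Short Proof of the Separation Bounds for General Loadings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xie and Huang recently proved upper and lower bounds on the adaptive separation distance for testing $\xi^\top\beta=t_0$ in sparse Gaussian regression, for every loading vector $\xi$ and with unknown design covariance. We give a short proof of their theorem in its full generality. Both terms of the lower bound come from one construction, which places a single spike in each of several blocks of coordinates and then shears a standard Gaussian vector. Every draw from this prior belongs to the null, so the lower bound needs no concentration inequality or truncation. The upper bound comes from one polynomial-time estimator, analyzed by a first-moment calculation. The same construction also proves their low-degree lower bound, with one logarithmic factor removed.
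\end{abstract}

\section{Introduction}

Suppose that we observe $Y\in\R^n$ and $X\in\R^{n\times p}$ with
\begin{equation}\label{eq:model}
Y=X\beta+\varepsilon,\qquad \varepsilon\sim\N(0,\sigma^2\I_n),
\end{equation}
where $\beta$ is known to have at most $k_u$ nonzero entries. For a given loading $\xi\ne0$, we wish to test $H_0:\xi^\top\beta=t_0$. Cai and Guo \cite{CG} and Cai, Cai and Guo \cite{CCG} found optimal rates for classes of nearly flat or polynomially decaying loadings. The main theorem of Xie and Huang \cite[Theorem~1]{XH} treats every $\xi$, and its bounds agree up to logarithmic factors when $k_u\lesssim\sqrt n/\log p$.

The most delicate part of their proof is a prior whose inclusion probabilities and amplitudes are tuned to $\xi$ through a nonlinear equation. Its sparsity, its norm and its value of $\xi^\top\beta$ are random, and each has to be controlled. We show that uniform choices within blocks suffice, provided that the blocks may have unequal sizes.

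\subsection{Major contributions}

\textit{An explicit bound on the rate.}
Proposition~\ref{prop:nu1} bounds the implicitly defined quantity $\nu_1$ of \cite{XH} by two explicit expressions. The nonlinear equation then plays no part in the choice of priors.

\textit{One prior for the whole lower bound.}
A shear turns the regression problem into a Gaussian mean shift, and independent blocks make its $\chi^2$ bound a product. The result is a single inequality, Proposition~\ref{prop:block}. Substituting blocks of sizes $1,3,5,\dots$ and blocks of equal size gives the lower bound.

\textit{One estimator for the whole upper bound.}
We correct a pilot estimator with weights that minimize an unconstrained convex function. The cutoff in the rate appears only in the analysis.

Table~\ref{tab:compare} lists the steps that are saved. We use no lemma from \cite{XH}. Apart from textbook facts, the proof of the main theorem imports only the restricted eigenvalue inequality of \cite{RWY}, which \cite{XH} also uses for its pilot estimator.

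\begin{table}[ht]
\centering\small
\caption{Ingredients in the two proofs of Theorem~\ref{thm:main}.}\label{tab:compare}
\begin{tabular}{p{0.17\linewidth}p{0.46\linewidth}p{0.27\linewidth}}
\toprule
Step & Proof in \cite{XH} & Present proof\\
\midrule
Support of the prior for $\nu_1$ & Chernoff, Chebyshev and Jensen--Markov bounds; restriction to a good event; a separate case for $\nu_1\lesssim|\xi_1|$ & Every draw is admissible\\[3pt]
$\chi^2$-divergence & Two determinant calculations, a Bernoulli product bound and a hypergeometric bound & One scalar Gaussian integral and identity \eqref{eq:product}\\[3pt]
Upper bound & Two intervals and their sum; feasibility by Bernstein's inequality; a $\chi^2$ tail bound; an estimator of $\sigma$ & One expectation and Markov's inequality\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related literature}

\textit{Lower bounds in regression.}
The only earlier proof of Theorem~\ref{thm:main} that we know of is that of \cite{XH}. We keep two of its devices: a translation that removes $t_0$, and a scalar rescaling that enforces the null constraint exactly. The idea of correlating the leading covariates with a hidden sparse set of other covariates comes from \cite{CG,XH}; our shear is a different way to implement it. Equal blocks play the role of the uniform-support priors of \cite{CG,CCG}. Priors with one spike per block \cite{J} and the second-moment method \cite{IS} are classical.

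\textit{Linear functionals in the sequence model.}
The flat case was solved in \cite{CCT}. The quantity $\nu_1$ comes from \cite{XHseq}, which builds on \cite{CMS}. The two expressions in Proposition~\ref{prop:nu1} have precursors in \cite{XHseq}: the first occurs there as a lower bound on the rate, and the second as the rate for bounded sparsity. Our estimate of $S_2$ in Appendix~\ref{app:nu1} resembles a step in \cite{CMS}.

\textit{Debiasing.}
Our estimator is a version of the approximate residual balancing of Athey, Imbens and Wager \cite{AIW}, a relative of the debiased Lasso \cite{ZZ,JM}. The split of $\xi$ into large and small coordinates is from \cite{XH}. The analysis of the pilot estimator is standard \cite{CT,BRT}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} sets up the problem. Section~\ref{sec:main} states the main theorem and describes the constructions, and Section~\ref{sec:ld} states the low-degree bound. Appendices~\ref{app:upper} and~\ref{app:lower} contain the complete proof of the main theorem. Appendix~\ref{app:ld} is needed only for the low-degree bound.

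\subsection{Notation}
We write $[p]=\{1,\dots,p\}$, $\|\cdot\|$ for the Euclidean norm, and $e_j$ for the $j$th coordinate vector. A prime on a random vector refers to an independent draw from the prior. The constants $c,C,C_0,C_1$, and those implicit in $\lesssim$ and $\gtrsim$, depend only on the parameters $\alpha,\eta,M_1,M_2,\gamma$ below.

\section{Preliminaries}\label{sec:prelim}

The rows of $X$ are i.i.d.\ $\N(0,\Sigma)$ and independent of $\varepsilon$. Fix $M_1>1$, $M_2>0$, and $\alpha,\eta>0$ with $\alpha+\eta<1$ (otherwise a constant test suffices). Let $\Theta(k)$ be the set of $\theta=(\beta,\Sigma,\sigma)$ such that $\|\beta\|_0\le k$, the spectrum of $\Sigma$ lies in $[1/M_1,M_1]$, and $0<\sigma\le M_2$. Put
\[
\Theta(k;\xi,t_0)=\{\theta\in\Theta(k):\xi^\top\beta=t_0\},\qquad
\Theta_{\pm\tau}(k;\xi,t_0)=\{\theta\in\Theta(k):|\xi^\top\beta-t_0|\ge\tau\}.
\]
The adaptive separation distance \cite{CCG,XH} is
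\[
\ta=\ta(k_u,k;\xi)=\inf\Bigl\{\tau:\ \sup_{\psi}\ \inf_{\theta\in\Theta_{\pm\tau}(k;\xi,t_0)}\E_\theta\psi\ge1-\eta\Bigr\},
\]
where $\psi$ ranges over the possibly randomized tests of level $\alpha$ on $\Theta(k_u;\xi,t_0)$.

By permuting the covariates, changing their signs and rescaling $Y$, we may assume that $\xi_1\ge\dots\ge\xi_p\ge0$ and $M_2=1$. Set $\xi_j=0$ for $j>p$ and $H(m)=(\sum_{j\le m}\xi_j^2)^{1/2}$. The ordering gives
\begin{equation}\label{eq:H}
\xi_{m'}\le\frac{H(m')}{\sqrt{m'}}\le\frac{H(m)}{\sqrt m}\qquad\text{for integers }1\le m\le m'.
\end{equation}

\section{Adaptive separation distance}\label{sec:main}

Define
\[
S_q(t)=\sum_{j:\,\xi_j>0}\xi_j^q\,e^{-t/\xi_j^2},\qquad F(t)=\frac{S_1(t)}{\sqrt{S_2(t)}}.
\]
The equation $F(\zeta)=k_u/2$ has exactly one real solution; see Appendix~\ref{app:nu1}. As in \cite{XH}, let
\[
\lambda=\sqrt{\zeta\vee0},\qquad \nu_1=\lambda k_u+\sqrt{S_2(\lambda^2)},\qquad \nu_2=H(k_u).
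\]

\subsection{General upper and lower bounds}

\begin{theorem}[{\cite[Theorem~1]{XH}}]\label{thm:main}
Fix $\gamma<1/2$. There is a constant $C_0$ such that, if $3\le k_u\le p^\gamma$ and $n\ge C_0k_u\log p$, then for all $\xi\neq0$, $t_0\in\R$ and $1\le k\le k_u$,
\begin{equation}\label{eq:upper}
\ta\ \lesssim\ \Delta:=\min_{0\le m\le p}\biggl\{H(m)\Bigl(\frac1{\sqrt n}+\frac{k_u\log p}{n}\Bigr)+\xi_{m+1}k_u\sqrt{\frac{\log p}{n}}\biggr\}
\end{equation}
and
\begin{equation}\label{eq:lower}
\ta\ \gtrsim\ \frac{\nu_1}{\sqrt n}\ \vee\ \nu_2\,\frac{k_u\log p}{n}.
\end{equation}
\end{theorem}

The theorem in \cite{XH} is asymptotic, with $n,p,k_u\to\infty$ and $k_u\lesssim p^\gamma$. It follows from the version above by increasing $\gamma$ slightly.

\subsection{Computationally feasible upper bound via residual weights}

Put $\bar\alpha=\alpha\wedge\eta$, $\rho=k_u\sqrt{\log p/n}$ and $T=(8/\bar\alpha)\sqrt{M_1n\log p}$. Let $\hat\beta$ be the Dantzig selector, which minimizes $\|b\|_1$ subject to $\|X^\top(Y-Xb)\|_\infty\le T$. Let $\hat w=\hat w(X)$ be a measurable minimizer over $\R^n$ of
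\[
R(w)=\|w\|+\rho\,\|X^\top w-\xi\|_\infty .
\]
We estimate $\xi^\top\beta$ by
\[
\hat L=\xi^\top\hat\beta+\hat w^\top(Y-X\hat\beta)
\]
and reject $H_0$ when $|\hat L-t_0|>C\Delta$. This takes one linear program and one second-order cone program.

\subsection{Proof idea of the lower bound}

The first step is deterministic.

\begin{proposition}\label{prop:nu1}
We have $\nu_1\le 2H(k_u^2)+\sqrt5\,k_u\max_{j\in[p]}\xi_j\sqrt{\log(1+j/k_u^2)}$.
\end{proposition}

The second step holds for any choice of blocks. Let $r=\lfloor k_u/3\rfloor$, so that $2r+1\le k_u\le5r$.

\begin{proposition}\label{prop:block}
Suppose that $3\le k_u\le p$ and $n\ge k_u\log p$. Let $B_1,\dots,B_r\subset[p]$ be disjoint and nonempty, and let $a_1,\dots,a_r\ge0$ satisfy
\begin{equation}\label{eq:budget}
\sum_{i=1}^r\frac{e^{a_i^2}-1}{|B_i|}\le2 .
\end{equation}
Let $u\in[0,\infty)^p$ vanish on every $B_i$, with $\|u\|_0\le r$ and $\|u\|\le1$. Then
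\begin{equation}\label{eq:block}
\ta\ \gtrsim\ \frac1{\sqrt n}\sum_{i=1}^r a_i\min_{j\in B_i}\xi_j+\frac{\xi^\top u}{n}\sum_{i=1}^r a_i^2 .
\end{equation}
\end{proposition}

The prior behind \eqref{eq:block} uses the \emph{block vector} $\delta=\sum_i a_ie_{J_i}$ with heights $a_i$, where the $J_i$ are independent and uniform on $B_i$. Its sparsity and norm are not random. Since $J_i=J_i'$ with probability $1/|B_i|$,
\begin{equation}\label{eq:product}
\E e^{t\,\delta^\top\delta'}=\prod_i\Bigl(1+\frac{e^{ta_i^2}-1}{|B_i|}\Bigr)\le\exp\Bigl(\sum_i\frac{e^{ta_i^2}-1}{|B_i|}\Bigr),\qquad t\ge0.
\end{equation}
We let $\mu$ be a small multiple of $\delta/\sqrt n$ and generate each observation $(y,x)$ by the shear
\begin{equation}\label{eq:shear}
(y,z)\sim\N(0,\I_{p+1}),\qquad g=y-u^\top z,\qquad x=z+g\mu .
\end{equation}
Given $g$, this is a Gaussian mean shift. The regression vector of $y$ on $x$ turns out to be proportional to $\mu+\|\mu\|^2u$. Its linear part produces the term $\nu_1$, and its quadratic part produces the term $\nu_2$.

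\section{Computational barriers}\label{sec:ld}

Taking $u$ to be a block vector as well gives the following result.

\begin{theorem}\label{thm:ld}
Fix $\gamma<1/2$. Suppose that $3\le k_u\le p^\gamma$, $n\ge k_u\log p$ and $D\ge1$, and put
\[
K=k_u\vee\Bigl\lfloor\frac n{\log p}\wedge\frac{k_u^2}{D}\Bigr\rfloor .
\]
For some $\tau\gtrsim H(K)\,k_u\log p/n$, there are a mixture $\Q_1$ of data distributions over $\Theta(k_u;\xi,t_0)$ and a data distribution $\Q_0$ with parameter in $\Theta_{\pm\tau}(1;\xi,t_0)$ such that every polynomial $f(Y,X)$ of degree at most $D$ satisfies
\begin{equation}\label{eq:ld}
(\E_{\Q_1}f-\E_{\Q_0}f)^2\le\bigl(e^{k_u/\sqrt p}-1\bigr)\Var_{\Q_0}f .
\end{equation}
\end{theorem}

Since $k_u/\sqrt p\to0$, the difference of means is negligible against the standard deviation; that is, no such polynomial weakly separates the hypotheses. This implies \cite[Theorem~2]{XH}, which has $k_u^2/(D\log p)$ in place of $k_u^2/D$. If only $n\gtrsim k_u\log p$ is assumed, apply the theorem with a constant multiple of $n$ and discard the extra observations.

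\section{Discussion}

Blocks of sizes $1,3,5,\dots$ allow $r$ spikes to capture the Euclidean norm of the first $r^2$ loadings, whatever their profile. This is the reason that no tuned inclusion probabilities are needed. The gap between \eqref{eq:upper} and \eqref{eq:lower} for $k_u\gg\sqrt n/\log p$ remains. We have not revisited the sparse CCA reduction or the two covariance benchmarks of \cite{XH}. In particular, the shear changes $\Sigma$ even when $u=0$, so our argument does not give their separate result for known covariance.

\appendix
\numberwithin{lemma}{section}

\section{Proof of the upper bound}\label{app:upper}

Fix $\theta\in\Theta(k_u)$. Recall that a centered Gaussian vector in $\R^p$, $p\ge2$, whose coordinates have variance at most $s^2$, has expected sup-norm at most $2s\sqrt{\log p}$.

\subsection{The pilot estimator}

\begin{lemma}[{\cite[Theorem~1]{RWY}}]\label{lem:RE}
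For universal constants $c,C>0$, with probability at least $1-Ce^{-cn}$,
\[
\frac{\|Xh\|}{\sqrt n}\ge\frac14\|\Sigma^{1/2}h\|-9\sqrt{\frac{\max_j\Sigma_{jj}\,\log p}{n}}\;\|h\|_1\qquad\text{for all }h\in\R^p.
\]
\end{lemma}

\begin{lemma}\label{lem:pilot}
If $C_0$ is large enough, then $\|\hat\beta-\beta\|_1\le C_1\rho$ with probability at least $1-\bar\alpha/2$.
\end{lemma}

\begin{proof}
Conditioning on $\varepsilon$ gives $\E\|X^\top\varepsilon\|_\infty\le2\sqrt{M_1n\log p}=\bar\alpha T/4$. So, with probability at least $1-\bar\alpha/2$, the vector $\beta$ satisfies the Dantzig constraint and the event of Lemma~\ref{lem:RE} holds. On this event let $h=\hat\beta-\beta$ and $J=\operatorname{supp}(\beta)$. From $\|\hat\beta\|_1\le\|\beta\|_1$ we get $\|h\|_1\le2\|h_J\|_1\le2\sqrt{k_u}\|h\|$. Hence, for large $C_0$,
\[
\frac{n\|h\|_1^2}{256M_1k_u}\le\|Xh\|^2\le\|X^\top Xh\|_\infty\|h\|_1\le2T\|h\|_1 .\qedhere
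\]
\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{thm:main}}

\textit{Step 1: Show that $\E R(\hat w)\lesssim\Delta$.}
The choice $w=0$ gives the term $m=0$ in \eqref{eq:upper}. For $m\ge1$, put
\[
v=(\xi_1,\dots,\xi_m,0,\dots,0)^\top,\qquad \omega=v^\top\Sigma^{-1}v\le M_1H(m)^2,\qquad z=X\Sigma^{-1}v/\omega\sim\N(0,\I_n/\omega).
\]
The $i$th row of $X$ has covariance $v/\omega$ with $z_i$. Thus $X=zv^\top+W$, where $W$ is independent of $z$ and has i.i.d.\ centered Gaussian rows with coordinate variances at most $M_1$. Take $w=z/\|z\|^2$. Then $X^\top w=v+W^\top w$, and $\E\|w\|^2=\omega\,\E(1/\chi^2_n)=\omega/(n-2)$. Conditioning on $z$, we find
\[
\E R(\hat w)\le\E R(w)\le\sqrt{\frac{\omega}{n-2}}\,\bigl(1+2\rho\sqrt{M_1\log p}\bigr)+\rho\,\xi_{m+1}.
\]
This is at most a constant times the $m$th term in \eqref{eq:upper}.

\textit{Step 2: Bound the error.}
By \eqref{eq:model},
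\[
\hat L-\xi^\top\beta=\hat w^\top\varepsilon+(\xi-X^\top\hat w)^\top(\hat\beta-\beta).
\]
On the event of Lemma~\ref{lem:pilot}, the absolute value of this is at most $|\hat w^\top\varepsilon|+C_1R(\hat w)$. Since $\hat w$ is independent of $\varepsilon$, that bound has expectation at most $(1+C_1)\E R(\hat w)\lesssim\Delta$. By Markov's inequality, $|\hat L-\xi^\top\beta|\le C\Delta$ with probability at least $1-\bar\alpha$. The test therefore has level $\alpha$, and its power is at least $1-\eta$ when $|\xi^\top\beta-t_0|>2C\Delta$. \qed

\section{Proof of the lower bound}\label{app:lower}

\subsection{Proof of Proposition~\ref{prop:nu1}}\label{app:nu1}

We first check, as in \cite{XHseq}, that $\zeta$ is well defined. The Cauchy--Schwarz inequality gives $S_{-1}/S_1\ge(S_0/S_1)^2\ge S_0/S_2$, so the derivative of $\log F$ is $S_0/(2S_2)-S_{-1}/S_1<0$. Also $S_1/\xi_1\le F^2\le S_0$, so $F$ decreases from $\infty$ to $0$. In particular $F(\lambda^2)\le k_u/2$, with equality if $\lambda>0$.

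Now evaluate every $S_q$ at $\lambda^2$ and put $G=H(k_u^2)$. Since $\xi_j\le G/k_u$ for $j>k_u^2$,
\[
S_2\le G^2+\frac{G}{k_u}S_1\le G^2+\frac G2\sqrt{S_2},\qquad\text{and hence}\qquad\sqrt{S_2}\le2G .
\]
If $\lambda>0$, then
\[
\sum_{j:\,\xi_j>0}e^{-\lambda^2/\xi_j^2}=S_0\ge F(\lambda^2)^2=\frac{k_u^2}4=\int_0^\infty\Bigl(1+\frac t{k_u^2}\Bigr)^{-5}dt>\sum_{j\ge1}\Bigl(1+\frac j{k_u^2}\Bigr)^{-5}.
\]
Some term on the left exceeds the corresponding term on the right. For that $j$ we have $\lambda^2<5\xi_j^2\log(1+j/k_u^2)$. \qed

\subsection{Proof of Proposition~\ref{prop:block}}\label{app:block}

Fix $\kappa_0\in(0,1/8]$ with $(1-2\kappa_0)^2\ge1/M_1$ and $2\kappa_0<1-\alpha-\eta$. Let $\Q_0$ be the law of the data at $(0,\I_p,1)$. For $b=(t_0-\tau)e_1/\xi_1$, the invertible linear map $(Y,X)\mapsto(Y+Xb,X)$ adds $b$ to $\beta$. It sends $(0,\I_p,1)$ into $\Theta_{\pm\tau}(1;\xi,t_0)$, and it sends $\Theta(2r;\xi,\tau)$ into $\Theta(k_u;\xi,t_0)$. It is therefore enough to compare $\Q_0$ with a mixture over $\Theta(2r;\xi,\tau)$.

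\begin{lemma}\label{lem:shear}
Let $u,\delta\in[0,\infty)^p$ be $r$-sparse vectors with disjoint supports, and suppose that
\[
(1+\|u\|^2)\|\delta\|^2\le2n,\qquad 0<\tau\le\frac{\kappa_0^2}2\Bigl(\frac{\xi^\top\delta}{\sqrt n}+\frac{\|\delta\|^2\,\xi^\top u}{n}\Bigr).
\]
Then, for some $\mu=\kappa\delta/\sqrt n$ with $0<\kappa\le\kappa_0$, the pair $(y,x)$ in \eqref{eq:shear} is an observation with parameter in $\Theta(2r;\xi,\tau)$. Its density relative to $\N(0,\I_{p+1})$ is
\[
L_\mu=\exp\bigl(g\,\mu^\top x-g^2\|\mu\|^2/2\bigr),\qquad g=y-u^\top x .
\]
\end{lemma}

\begin{proof}
Let $0\le\kappa\le\kappa_0$. Since $u^\top\mu=0$, we have $u^\top x=u^\top z$, and $(y,z)\mapsto(y,x)$ has determinant one. The density of $(y,x)$ is thus $(2\pi)^{-(p+1)/2}\exp(-y^2/2-\|x-g\mu\|^2/2)$, which gives $L_\mu$. Completing the square in $y$ shows that $y\mid x\sim\N(\beta^\top x,\sigma^2)$ with
\[
\beta=\frac{\mu+\|\mu\|^2u}{1+\|\mu\|^2},\qquad\sigma^2=\frac1{1+\|\mu\|^2}.
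\]
So $\|\beta\|_0\le2r$ and $0<\sigma\le1$. For a unit vector $v$, the standard deviation of $v^\top x=v^\top z+g\,v^\top\mu$ differs from $1$ by at most $(1+\|u\|^2)^{1/2}\|\mu\|\le2\kappa_0$. Hence the spectrum of $\Sigma$ lies in $[1/M_1,M_1]$. Finally, $\xi^\top\beta$ is continuous in $\kappa$. It is $0$ at $\kappa=0$, and at least $\tau$ at $\kappa=\kappa_0$ because $\|\mu\|\le1$. So it equals $\tau$ for some $\kappa$.
\end{proof}

\textit{Step 1: Construct the prior.}
Let $\tau$ be $\kappa_0^2/2$ times the right side of \eqref{eq:block}; we may assume that $\tau>0$. Let $\delta$ be the block vector. By \eqref{eq:budget}, $e^{a_i^2}\le1+2p\le p^3$, so $\|\delta\|^2\le3r\log p\le n$. Lemma~\ref{lem:shear} therefore applies to every value of $\delta$ and supplies a vector $\mu=\mu(\delta)$. Let $\Q_1$ be the resulting mixture law of $n$ observations.

\textit{Step 2: Bound the $\chi^2$-divergence.}
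Under $\N(0,\I_{p+1})$, the variable $g$ is centered Gaussian with variance at most $2$, and is independent of $(\mu^\top x,\mu'^\top x)$. Condition on $g$ and use $0\le\mu^\top\mu'\le1/8$ to get
\[
\E_{\N(0,\I_{p+1})}[L_\mu L_{\mu'}]=\E_g\,e^{g^2\mu^\top\mu'}\le(1-4\mu^\top\mu')^{-1/2}\le e^{4\mu^\top\mu'}.
\]
Take $n$th powers and average over $\delta,\delta'$. By Jensen's inequality, \eqref{eq:product} and \eqref{eq:budget},
\begin{equation}\label{eq:chi}
1+\chi^2(\Q_1\|\Q_0)\le\E e^{4\kappa_0^2\delta^\top\delta'}\le\bigl(\E e^{\delta^\top\delta'}\bigr)^{4\kappa_0^2}\le e^{8\kappa_0^2}\le1+16\kappa_0^2 .
\end{equation}
The total variation distance is at most $\frac12\sqrt{\chi^2}\le2\kappa_0$. After the translation, every test of level $\alpha$ thus has power at most $\alpha+2\kappa_0<1-\eta$ at a point of $\Theta_{\pm\tau}(1;\xi,t_0)$. Hence $\ta\ge\tau$. \qed

\subsection{Proof of the lower bound in Theorem~\ref{thm:main}}\label{app:choices}

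We apply Proposition~\ref{prop:block} three times. Note that $9r^2\le k_u^2\le p$.

\textit{(a) Blocks of sizes $1,3,5,\dots$.}
Put $G=H(r^2)$, and take
\[
u=0,\qquad B_i=\{(i-1)^2+1,\dots,i^2\},\qquad a_i=i\,\xi_{i^2}/G .
\]
We have $\xi_j\ge\xi_{i^2}$ for the $2i-1\ge i$ indices in $B_i$, and $\xi_j\le\xi_{i^2}$ for the $2i+1\le3i$ indices with $i^2\le j<(i+1)^2$. Therefore
\begin{equation}\label{eq:condense}
G^2/3\le\sum_{i=1}^r i\,\xi_{i^2}^2\le G^2 .
\end{equation}
By \eqref{eq:H}, $a_i\le1$, so the sum in \eqref{eq:budget} is at most $\sum_i2a_i^2/i\le2$. Hence
\[
\sqrt n\,\ta\gtrsim\sum_ia_i\xi_{i^2}\ge G/3\ge H(k_u^2)/15 .
\]

\textit{(b) Equal blocks among the leading coordinates.}
Any set of $j\ge r$ coordinates contains $r$ disjoint blocks of size $\lfloor j/r\rfloor\ge j/(2r)$. These satisfy \eqref{eq:budget} with $a_i^2=\log(1+j/r^2)$. Using the set $[j]$ and $u=0$, we obtain
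\[
\sqrt n\,\ta\gtrsim k_u\,\xi_j\sqrt{\log(1+j/k_u^2)}\qquad(r\le j\le p).
\]
For $j<r$ the right side is at most $\sqrt j\,\xi_j\le H(k_u^2)$, so the same bound follows from (a). Proposition~\ref{prop:nu1} now gives $\ta\gtrsim\nu_1/\sqrt n$.

\textit{(c) Equal blocks among the remaining coordinates.}
Form the blocks of (b) from the last $p-r^2$ coordinates, so that $a_i^2=\log(p/r^2)\ge(1-2\gamma)\log p$. Take $u=(\xi_1,\dots,\xi_r,0,\dots,0)^\top/H(r)$. Then $\xi^\top u=H(r)\ge\nu_2/\sqrt5$, and the second term of \eqref{eq:block} gives $\ta\gtrsim\nu_2k_u\log p/n$. \qed

\section{Proof of Theorem~\ref{thm:ld}}\label{app:ld}

We use the standard low-degree formula for a Gaussian mean shift.

\begin{lemma}[{\cite[Theorem~2.6]{KWB}}]\label{lem:KWB}
Let $Z$ be a standard Gaussian vector, and let $A$ be an independent random vector with finitely many values. The orthogonal projection of the likelihood ratio of $Z+A$ to $Z$ onto polynomials of degree at most $d$ has squared $L^2$ norm $\sum_{m=0}^d\E\langle A,A'\rangle^m/m!$. Hence, by the Cauchy--Schwarz inequality, every such polynomial $f$ satisfies
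\[
\bigl(\E f(Z+A)-\E f(Z)\bigr)^2\le\Var f(Z)\sum_{m=1}^d\frac{\E\langle A,A'\rangle^m}{m!}.
\]
\end{lemma}

The translation in Appendix~\ref{app:block} preserves degrees, so we again compare $(0,\I_p,1)$ with a mixture over $\Theta(2r;\xi,\tau)$. Let $\delta$ be the block vector of Appendix~\ref{app:choices}(c). By \eqref{eq:product},
\begin{equation}\label{eq:half}
\E e^{\delta^\top\delta'/2}\le\exp\Bigl(r\cdot\frac{\sqrt p/r-1}{(p-r^2)/(2r)}\Bigr)\le e^{k_u/\sqrt p}.
\end{equation}
If $H(K)\le20H(k_u)$, the prior of (c) suffices: \eqref{eq:half} and the first inequality in \eqref{eq:chi} give \eqref{eq:ld} by the Cauchy--Schwarz inequality. Assume from now on that $H(K)>20H(k_u)$. Then $400k_u<K\le k_u^2/D$.

\textit{Step 1: Construct the prior.}
Put $d=\lceil k_u^2/K\rceil$, $\ell=\lfloor r/d\rfloor$ and $G=H(d\ell^2)$. Then $D\le d\le2k_u^2/K\le r$ and $r/(2d)\le\ell\le r/d$. Consequently
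\[
\ell\le K/k_u,\qquad K/200\le d\ell^2\le K\wedge r^2,\qquad G^2\ge H(K)^2/200\ge2H(d)^2 .
\]
The comparison behind \eqref{eq:condense}, applied at the indices $di^2$, gives
\[
G^2/6\le\bigl(G^2-H(d)^2\bigr)/3\le\sum_{i=1}^\ell d\,i\,\xi_{di^2}^2\le G^2 .
\]
For each $i\le\ell$, cut $\{d(i-1)^2+1,\dots,di^2\}$ into $d$ blocks of size $2i-1$, each with height $h_i=i\xi_{di^2}/G$. By \eqref{eq:H}, $dh_i^2\le1$. Let $u$ be the corresponding block vector, independent of $\delta$. It is $r$-sparse and supported in $[r^2]$. The last display and \eqref{eq:product} yield
\[
\xi^\top u\ge G/6,\qquad\|u\|^2\le\ell,\qquad\E e^{d\,u^\top u'}\le\exp\Bigl(\sum_{i=1}^\ell d\cdot\frac{2dh_i^2}{i}\Bigr)\le e^{2d}.
\]
Also $(1+\|u\|^2)\|\delta\|^2\le2\ell k_u\log p\le2n$. So Lemma~\ref{lem:shear} applies to every pair $(u,\delta)$ with
\[
\tau=\frac{\kappa_0^2\,G\,r\log(p/r^2)}{12n}\gtrsim H(K)\frac{k_u\log p}n .
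\]
Let $\Q_1$ be the resulting mixture.

\textit{Step 2: Bound the moments.}
Let $U$ consist of $Y$ and the first $r^2$ columns of $X$. It is standard Gaussian under both laws, and is independent of $(u,\delta)$. Given $U$, the other columns of $X$ under $\Q_1$ are standard Gaussian noise plus the corresponding columns of $g\mu^\top$, where now $g=Y-Xu\in\R^n$. Put $g'=Y-Xu'$. Apply Lemma~\ref{lem:KWB} given $U$, and average over $U$ using the Cauchy--Schwarz inequality and $\E\Var_{\Q_0}(f\mid U)\le\Var_{\Q_0}f$. Since $0\le\mu^\top\mu'\le\kappa_0^2\delta^\top\delta'/n$, this gives
\begin{equation}\label{eq:moments}
(\E_{\Q_1}f-\E_{\Q_0}f)^2\le\Var_{\Q_0}f\ \sum_{m=1}^d\frac{\E|g^\top g'|^m}{m!}\,\E\Bigl(\frac{\kappa_0^2\,\delta^\top\delta'}{n}\Bigr)^m .
\end{equation}
Given $(u,u')$, the pairs $(g_i,g_i')$ are i.i.d.\ centered Gaussian, with covariance $1+u^\top u'$ and variances at most $2\ell$. Regressing $g'$ on $g$ shows that $g^\top g'$ has the law of
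\[
(1+u^\top u')\|N_1\|^2+s\,N_1^\top N_2,
\]
where $0\le s=s(u,u')\le2\ell$ and $N_1,N_2\sim\N(0,\I_n)$ are independent of each other and of $(u,u')$. As $d\le n$, the $L^d$ norms of $1+u^\top u'$, $\|N_1\|^2$ and $N_1^\top N_2$ are at most $e^2$, $3n$ and $\sqrt{3nd}$, respectively. As $d\ell^2\le n$, the $L^d$ norm of $g^\top g'$ is at most $3e^2n+2\sqrt3\,n\le26n$. The sum in \eqref{eq:moments} is therefore at most $\E e^{26\kappa_0^2\delta^\top\delta'}-1$. Since $26\kappa_0^2<1/2$, the bound \eqref{eq:half} proves \eqref{eq:ld}. \qed

\end{document}
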